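\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fw}{\overrightarrow{fw}}
\DeclarePairedDelimiter\meas{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\begin{document}

\title[$A_p$--$A_\infty$ estimates by summation by parts]{Multilinear $A_{p}$--$A_{\infty}$ estimates\\ by summation by parts}
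\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zorin-Kranich's mixed $A_p$--$A_\infty$ estimate for multilinear sparse forms, including its fractional and Lorentz space cases.
Summation by parts and the Carleson embedding reduce it to a bound for constant functions, which follows from the weak type $(1,1)$ inequality applied to the sum of the weights.
The proof uses neither stopping times nor $L^p$ testing inequalities.
The companion estimates for maximal functions and for sparse operators outside the duality range are obtained along the way.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Relation to earlier proofs}
Weighted bounds that combine an $A_p$ characteristic with Fujii--Wilson $A_\infty$ characteristics go back to Hyt\"onen and P\'erez \cite{HP13} and Hyt\"onen and Lacey \cite{HLa12}.
Versions for sparse operators appear in \cite{Hyt14,HLi18} and, with several functions, in \cite{DHL18}.
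Zorin-Kranich \cite{ZK19} found a multilinear mixed estimate that holds for unrelated weights and also implies the sharp power of the $A_p$ characteristic for dependent ones.
His result is Theorem~\ref{thm:form} below, and our purpose is to simplify its proof.

For dependent weights and pure powers of the $A_p$ characteristic, very short arguments are available \cite{CMP12}, \cite[\S16]{LN19}.
The proofs of the mixed estimates that we know are longer and have two stages.
In the first stage the problem is reduced to $L^p$ norms of sums over cubes.
In \cite{ZK19} this is done by constructing a stopping family for each function and sorting tuples of stopping cubes by their smallest member; in \cite{HLi18} the testing theorem of \cite{LSU09} is invoked instead.
In the second stage these norms are estimated, in both articles by combining an inequality of Cascante, Ortega, and Verbitsky \cite{COV04} with Kolmogorov's inequality.
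The multilinear weak type bounds for $p>1$ in \cite{NSS24} follow this scheme, and the recent strong type bounds in \cite{GL26,Zha26} also pass through testing theorems.

We replace the first stage by the product rule for differences.
This also explains the shape of the estimate: in each term of the product rule one factor is differenced, its differences telescope, and so its weight is absent from the Fujii--Wilson characteristic.
In place of the second stage we then only need to bound a sum of numbers, namely the form evaluated on constant functions (Lemma~\ref{lem:key}).
After rescaling the weights, that sum is dominated by a geometric series.

Several ingredients are borrowed.
The formulation in terms of arbitrary sequences indexed by cubes, the passage from sequences to functions, and the reduction of Lorentz norms to level sets are taken from \cite{ZK19}.
Using the Muckenhoupt condition to lower a total exponent below $1$ is a device from \cite{Hyt14,HLi18,DHL18}; in Lemma~\ref{lem:key} we move the exponent to both sides of $1$.
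Summation by parts against a running maximum is familiar from pathwise proofs of Doob's inequality, see e.g.\ \cite{ABPST13}.
The only non-elementary result that we quote is the Marcinkiewicz interpolation theorem.

\subsection{Maximal functions and characteristics}
We keep the notation of \cite{ZK19} where possible.
Let $(X,\mu)$ be a measure space, which is allowed to have atoms, and let $\meas{E}=\mu(E)$.
Fix a \emph{dyadic grid} $\cD$, that is, a countable family of sets of positive finite measure, called cubes, any two of which are nested or disjoint.
Countability only serves to make suprema over cubes measurable.
All functions, including the weights $w_1,\dots,w_m$, are measurable and non-negative, and $m\geq2$.
We write $w(Q)=\int_Q w$, $(w)_Q=w(Q)/\meas{Q}$, and $\fw=(f_iw_i)_i$.
Lorentz quasinorms are normalized by
\[
\norm{g}_{L^{p,r}(\nu)}^r=\int_0^\infty s^{r}\,\nu\{g>s\}^{r/p}\,\frac{\dif s}{s},
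\qquad
\norm{g}_{L^{p,\infty}(\nu)}=\sup_{s>0}s\,\nu\{g>s\}^{1/p}.
\]
For a tuple of functions of any length put
\[
\cM^{\vec r}_{\vec\rho}(\vec f):=\sup_{Q\in\cD}1_Q\prod_i\Big(\meas{Q}^{\rho_i-1}\int_Qf_i\Big)^{r_i},
\qquad \cM^{\vec r}:=\cM^{\vec r}_{\vec 0}.
\]
Factors with exponent $0$ are omitted.

\begin{definition}
Let $\vec q\in[0,\infty)^m$ with $q:=\sum_iq_i>0$.
The \emph{Muckenhoupt characteristic} of $\vec w$ is
\[
[\vec w]^{\vec q}:=\sup_{Q\in\cD}\prod_{i=1}^m(w_i)_Q^{q_i}.
\]
The \emph{Fujii--Wilson characteristic} $[\vec w]_{FW}^{\vec q}$ is the least $K$ such that
\[
\int_Q\cM^{\vec q/q}(1_Q\vec w)\leq K^{1/q}\int_Q\prod_{i=1}^mw_i^{q_i/q}
\quad\text{for all }Q\in\cD.
\]
\end{definition}
Thus $[\vec w]_{FW}^{\alpha\vec q}=([\vec w]_{FW}^{\vec q})^\alpha$ for $\alpha>0$.
In a vector written as $(\beta_i)_{i\neq j}$ the $j$-th entry is $0$.
The exponents attached to the function $f_i$ will be
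\begin{equation}
\label{eq:exponents}
\begin{gathered}
0<r_i<\infty,\qquad 0\leq\rho_i<1,\qquad 1<t_i<1/\rho_i,\\
1/p_i:=r_i(1/t_i-\rho_i),\qquad q_i:=r_i/t_i'.
\end{gathered}
\end{equation}
Note that $p_i,q_i\in(0,\infty)$ and $1/p_i+q_i=r_i(1-\rho_i)$.

\begin{theorem}[{\cite[Theorem 1.7]{ZK19}}]
\label{thm:max}
Assume \eqref{eq:exponents} for $i<m$ and put $q_m:=\alpha:=\sum_{i<m}1/p_i$.
Then
\begin{align}
\label{eq:weak}
\norm{\cM^{\vec r}_{\vec\rho}(\fw)}_{L^{1/\alpha,\infty}(w_m)}
&\lesssim[\vec w]^{\vec q}\prod_{i<m}\norm{f_i}_{L^{t_i}(w_i)}^{r_i},\\
\label{eq:strong}
\norm{\cM^{\vec r}_{\vec\rho}(\fw)}_{L^{1/\alpha}(w_m)}
&\lesssim[\vec w]^{\vec q}[\vec w]_{FW}^{(1/p_i)_{i\neq m}}\prod_{i<m}\norm{f_i}_{L^{t_i}(w_i)}^{r_i}.
\end{align}
\end{theorem}

\subsection{Carleson families and sparse forms}
A family $\cS\subseteq\cD$ is \emph{$\Lambda$-Carleson} if
\[
\sum_{Q\in\cS,\,Q\subseteq R}\meas{Q}\leq\Lambda\meas{R}
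\quad\text{for all }R\in\cS.
\]
This property passes to subfamilies.
It holds with $\Lambda=1/\eta$ if $\cS$ is $\eta$-sparse, that is, if its members $Q$ contain pairwise disjoint sets of measure at least $\eta\meas{Q}$.
The associated operator and form are
\begin{align*}
\cA^{\vec r}_{\vec\rho}(\cS,\vec f)&:=\sum_{Q\in\cS}1_Q\prod_{i=1}^{m-1}\Big(\meas{Q}^{\rho_i-1}\int_Qf_i\Big)^{r_i},\\
\cB^{\vec r}_{\vec\rho}(\cS,\vec f)&:=\sum_{Q\in\cS}\meas{Q}\prod_{i=1}^{m}\Big(\meas{Q}^{\rho_i-1}\int_Qf_i\Big)^{r_i}.
\end{align*}
Implicit constants depend only on $m$, $\Lambda$, and the exponents.
In each estimate the characteristics and norms on the right-hand side are assumed finite.
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.11]{ZK19}}]
\label{thm:form}
Assume \eqref{eq:exponents} for $i\leq m$, with $\sum_{i=1}^m1/p_i=1$.
Let $J_s$ be a non-empty subset of $\{1,\dots,m\}$ and $J_r$ its complement.
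For every $\Lambda$-Carleson family $\cS$,
\[
\cB^{\vec r}_{\vec\rho}(\cS,\fw)
\lesssim[\vec w]^{\vec q}\sum_{j\in J_s}[\vec w]_{FW}^{(1/p_i)_{i\neq j}}
\prod_{i\in J_s}\norm{f_i}_{L^{t_i}(w_i)}^{r_i}
\prod_{i\in J_r}\norm{f_i}_{L^{t_i,r_i}(w_i)}^{r_i}.
\]
\end{theorem}

Its counterpart for target exponents at most $1$ reads as follows.

\begin{theorem}[{\cite[Theorem 1.12]{ZK19}}]
\label{thm:operator}
In the setting of Theorem~\ref{thm:max} suppose that $\alpha\geq1$.
For every $\Lambda$-Carleson family $\cS$,
\[
\norm{\cA^{\vec r}_{\vec\rho}(\cS,\fw)}_{L^{1/\alpha}(w_m)}
\lesssim[\vec w]^{\vec q}[\vec w]_{FW}^{(1/p_i)_{i\neq m}}\prod_{i<m}\norm{f_i}_{L^{t_i}(w_i)}^{r_i}.
\]
\end{theorem}

In \cite{ZK19} both Theorem~\ref{thm:operator} and \eqref{eq:strong} rest on the same norm estimate as Theorem~\ref{thm:form}.
We will see that the Carleson embedding is enough for them.

\section{Weighted estimates for sequences}
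\label{sec:sequences}
In this section $\cS$ is a finite $\Lambda$-Carleson family, the letters $Q,R$ denote members of $\cS$, and $0<w_i(Q)<\infty$ for all $i$ and $Q$.
The exponents $p_i,q_i$ are arbitrary numbers in $(0,\infty)$.
A \emph{sequence} is a map $\lambda:\cS\to[0,\infty)$, and its maximal function is $M\lambda:=\max_Q\lambda_Q1_Q$.

\subsection{Preliminaries}
We recall the Carleson embedding.
If $\nu$ is a measure and $c$ is a sequence with $\sum_{Q\subseteq R}c_Q\leq K\nu(R)$ for all $R$, then every sequence $\lambda$ satisfies
\begin{equation}
\label{eq:carleson}
\sum_Qc_Q\lambda_Q
=\int_0^\infty\sum_{Q:\lambda_Q>s}c_Q\,\dif s
\leq K\int_0^\infty\nu\{M\lambda>s\}\,\dif s
=K\int M\lambda\,\dif\nu,
\end{equation}
because the maximal cubes with $\lambda_Q>s$ partition $\{M\lambda>s\}$.

The Fujii--Wilson characteristic enters through the next lemma.
It is implicit in the proof of \cite[Corollary 2.5]{ZK19}; see \cite{HP13,CD13} for earlier uses of Carleson embeddings in mixed estimates.

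\begin{lemma}
\label{lem:embedding}
Fix $j$ and let $\alpha:=\sum_{i\neq j}1/p_i$.
For all sequences $\lambda_i$,
\[
\Big(\sum_Q\prod_{i\neq j}\big(\lambda_{i,Q}\,w_i(Q)^{1/p_i}\big)^{1/\alpha}\Big)^\alpha
\leq\Lambda^\alpha[\vec w]_{FW}^{(1/p_i)_{i\neq j}}\prod_{i\neq j}\norm{M\lambda_i}_{L^{p_i}(w_i)}.
\]
\end{lemma}
\begin{proof}
The entries of $\vec\beta:=(1/(\alpha p_i))_{i\neq j}$ add up to $1$.
Put
\[
v:=\prod_{i\neq j}w_i^{\beta_i},
\qquad
c_Q:=\prod_{i\neq j}w_i(Q)^{\beta_i}=\meas{Q}\prod_{i\neq j}(w_i)_Q^{\beta_i}.
\]
By \eqref{eq:carleson} with the coefficients $\meas{Q}$ and the measure $\mu$,
\[
\sum_{Q\subseteq R}c_Q\leq\Lambda\int_R\cM^{\vec\beta}(1_R\vec w)\leq\Lambda[\vec w]_{FW}^{\vec\beta}\,v(R).
\]
Hence \eqref{eq:carleson} applies with the coefficients $c_Q$ and the measure $v\,\dif\mu$, and gives
\[
\sum_Qc_Q\prod_{i\neq j}\lambda_{i,Q}^{1/\alpha}
\leq\Lambda[\vec w]_{FW}^{\vec\beta}\int\prod_{i\neq j}\big((M\lambda_i)^{p_i}w_i\big)^{\beta_i}.
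\]
Apply H\"older's inequality with the exponents $1/\beta_i$ and take the power $\alpha$.
\end{proof}

\subsection{Key lemma}
On constant functions the sparse form is controlled by the Muckenhoupt characteristic alone.

\begin{lemma}
\label{lem:key}
If $\sum_{i=1}^m1/p_i=1$, then for every $R$
\[
\sum_{Q\subseteq R}\meas{Q}\prod_{i=1}^m(w_i)_Q^{1/p_i+q_i}
\lesssim[\vec w]^{\vec q}\prod_{i=1}^mw_i(R)^{1/p_i}.
\]
\end{lemma}
\begin{proof}
Both sides are homogeneous of degree $1/p_i+q_i$ in $w_i$.
We may therefore rescale the weights so that $w_1(R)=\dots=w_m(R)$, and then multiply them by a common constant so that $[\vec w]^{\vec q}=1$.
With $h:=w_1+\dots+w_m$ the right-hand side becomes $h(R)/m$.

Choose $0<\epsilon\leq1$ with $\epsilon q_i\leq1/p_i$ for all $i$, and let $\delta:=\epsilon\sum_iq_i$.
The number $a=\prod_i(w_i)_Q^{q_i}$ lies in $(0,1]$, so $a\leq a^{\epsilon}$ and $a\leq a^{-\epsilon}$.
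For either choice of sign it follows that
\[
\prod_i(w_i)_Q^{1/p_i+q_i}\leq\prod_i(w_i)_Q^{1/p_i\pm\epsilon q_i}\leq(h)_Q^{1\pm\delta}.
\]
For $k\in\Z$ let $\cQ_k$ consist of the cubes $Q\subseteq R$ with $2^k<(h)_Q\leq2^{k+1}$.
Its maximal members are disjoint and satisfy $\meas{Q}\leq2^{-k}h(Q)$, so the Carleson condition gives $\sum_{Q\in\cQ_k}\meas{Q}\leq\Lambda2^{-k}h(R)$.
Taking the minus sign for $k\geq0$ and the plus sign for $k<0$, we bound the sum in the lemma by a constant times
\[
\sum_{k\in\Z}2^{k-\delta\lvert k\rvert}\sum_{Q\in\cQ_k}\meas{Q}
\leq\Lambda h(R)\sum_{k\in\Z}2^{-\delta\lvert k\rvert}
\lesssim h(R).\qedhere
\]
\end{proof}

\subsection{Summation by parts}
\begin{theorem}
\label{thm:sequences}
Let $\sum_{i=1}^m1/p_i=1$ and let $J_s,J_r$ be as in Theorem~\ref{thm:form}.
For all sequences $\lambda_1,\dots,\lambda_m$,
\begin{multline}
\label{eq:sequences}
\sum_Q\meas{Q}\prod_{i=1}^m\lambda_{i,Q}(w_i)_Q^{1/p_i+q_i}\\
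\lesssim[\vec w]^{\vec q}\sum_{j\in J_s}[\vec w]_{FW}^{(1/p_i)_{i\neq j}}
\prod_{i\in J_s}\norm{M\lambda_i}_{L^{p_i}(w_i)}
\prod_{i\in J_r}\norm{M\lambda_i}_{L^{p_i,1}(w_i)}.
\end{multline}
\end{theorem}
\begin{proof}
Suppose first that $\lambda_i\equiv1$ for $i\in J_r$, which is no restriction if $J_r=\emptyset$.
For these indices $M\lambda_i$ is an indicator function, so its $L^{p_i,1}$ and $L^{p_i}$ norms agree.

Replacing $\lambda_{i,Q}$ by $\max_{R\supseteq Q}\lambda_{i,R}$ leaves $M\lambda_i$ unchanged and does not decrease the left-hand side.
So we may assume $\lambda_{i,Q}\geq\lambda_{i,R}$ whenever $Q\subseteq R$.
Let $\hat R$ be the smallest member of $\cS$ that strictly contains $R$, and for $j\in J_s$ put
\[
d_{j,R}:=\lambda_{j,R}-\lambda_{j,\hat R}\geq0,
\]
where $\lambda_{j,\hat R}:=0$ if $R$ is maximal.
By telescoping, $\sum_Rd_{j,R}1_R=M\lambda_j$.
Since $p_j>1$, this implies
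\begin{equation}
\label{eq:increments}
\sum_Rd_{j,R}^{p_j}\,w_j(R)
\leq\int\Big(\sum_Rd_{j,R}1_R\Big)^{p_j}w_j
=\norm{M\lambda_j}_{L^{p_j}(w_j)}^{p_j}.
\end{equation}

For numbers $0\leq y_i\leq x_i$, changing one factor at a time gives the product rule $\prod_ix_i-\prod_iy_i\leq\sum_j(x_j-y_j)\prod_{i\neq j}x_i$.
As $J_s$ is non-empty, we obtain
\[
\prod_{i=1}^m\lambda_{i,Q}
=\sum_{R\supseteq Q}\Big(\prod_{i\in J_s}\lambda_{i,R}-\prod_{i\in J_s}\lambda_{i,\hat R}\Big)
\leq\sum_{j\in J_s}\sum_{R\supseteq Q}d_{j,R}\prod_{i\neq j}\lambda_{i,R}.
\]
Insert this in the left-hand side of \eqref{eq:sequences} and sum over $Q\subseteq R$ first.
By Lemma~\ref{lem:key} the result is at most a constant times
\[
[\vec w]^{\vec q}\sum_{j\in J_s}\sum_Rd_{j,R}\,w_j(R)^{1/p_j}\prod_{i\neq j}\lambda_{i,R}\,w_i(R)^{1/p_i}.
\]
By H\"older's inequality the sum over $R$ is at most
\[
\Big(\sum_Rd_{j,R}^{p_j}\,w_j(R)\Big)^{1/p_j}
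\Big(\sum_R\prod_{i\neq j}\big(\lambda_{i,R}\,w_i(R)^{1/p_i}\big)^{p_j'}\Big)^{1/p_j'}.
\]
Estimating the first factor by \eqref{eq:increments} and the second by Lemma~\ref{lem:embedding}, in which $\alpha=1/p_j'$, we arrive at \eqref{eq:sequences}.

For general sequences and $\vec s\in(0,\infty)^{J_r}$ let
\[
\cS(\vec s):=\{Q\in\cS:\lambda_{i,Q}>s_i\text{ for all }i\in J_r\}.
\]
Apply the case just proved to the family $\cS(\vec s)$, with $1$ in place of $\lambda_i$ for $i\in J_r$.
For such $i$ all cubes of this family lie in $\{M\lambda_i>s_i\}$, so the $i$-th norm on the right-hand side is at most $w_i\{M\lambda_i>s_i\}^{1/p_i}$.
The other norms do not increase on passing to a subfamily.
Now integrate in $\vec s$, using
\[
\int1_{\cS(\vec s)}(Q)\,\dif\vec s=\prod_{i\in J_r}\lambda_{i,Q},
\qquad
\int_0^\infty w_i\{M\lambda_i>s\}^{1/p_i}\,\dif s=\norm{M\lambda_i}_{L^{p_i,1}(w_i)}.
\qedhere
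\]
\end{proof}

\section{Applications}
\subsection{Weighted averages}
By monotone convergence it suffices to prove the theorems in the introduction with the sums and suprema on their left-hand sides restricted to a finite set $\cD'\subseteq\cD$.
A cube on which some $w_i$ vanishes almost everywhere contributes nothing and can be removed from $\cD'$.
Since $[\vec w]^{\vec q}$ is finite and all $q_i$ are positive, the remaining cubes satisfy $0<w_i(Q)<\infty$ for all $i$.
Thus Section~\ref{sec:sequences} applies to every Carleson family $\cS\subseteq\cD'$.

To return from sequences to functions we use the standard bounds for
\[
M_{\rho,\nu}f:=\max_{Q\in\cD'}1_Q\,\nu(Q)^{\rho-1}\int_Qf\,\dif\nu,
\]
where $\nu$ is a measure that is positive and finite on each cube of $\cD'$.

\begin{proposition}
\label{prop:frac}
Let $0\leq\rho<1$, $1<t<1/\rho$, $1/u=1/t-\rho$, and $0<r<\infty$.
Then, uniformly in $\nu$ and $\cD'$,
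\[
\norm{M_{\rho,\nu}f}_{L^{u,r}(\nu)}\lesssim\norm{f}_{L^{t,r}(\nu)},
\qquad
\norm{M_{\rho,\nu}f}_{L^{u}(\nu)}\lesssim\norm{f}_{L^{t}(\nu)}.
\]
\end{proposition}
\begin{proof}
H\"older's inequality gives $\norm{M_{\rho,\nu}f}_\infty\leq\norm{f}_{L^{1/\rho}(\nu)}$.
Summing over the maximal cubes with $\nu(Q)^{\rho-1}\int_Qf\,\dif\nu>s$ gives
\[
\nu\{M_{\rho,\nu}f>s\}^{1-\rho}\leq\sum_Q\nu(Q)^{1-\rho}\leq s^{-1}\norm{f}_{L^1(\nu)}.
\]
By the Marcinkiewicz theorem \cite[Theorem 5.3.2]{BL76}, \cite[Theorem 1.4.19]{Gra14}, a sublinear operator of weak types $(a_0,b_0)$ and $(a_1,b_1)$, where $a_0\neq a_1$ and $b_0\neq b_1$, maps $L^{t,r}$ to $L^{u,r}$ for every $r>0$ whenever $(1/t,1/u)$ lies on the open segment between the points $(1/a_k,1/b_k)$.
This proves the first bound.
The second follows on taking $r=u$, since $t\leq u$ and hence $L^t\subseteq L^{t,u}$.
\end{proof}

From now on
\[
\lambda_{i,Q}:=\Big(w_i(Q)^{\rho_i-1}\int_Qf_iw_i\Big)^{r_i},
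\qquad Q\in\cD'.
\]
These numbers are finite, and by \eqref{eq:exponents}
\begin{equation}
\label{eq:factor}
\Big(\meas{Q}^{\rho_i-1}\int_Qf_iw_i\Big)^{r_i}=\lambda_{i,Q}(w_i)_Q^{1/p_i+q_i}.
\end{equation}
On any subfamily of $\cD'$ we have $M\lambda_i\leq(M_{\rho_i,w_i}f_i)^{r_i}$.
Proposition~\ref{prop:frac} with $u=r_ip_i$ and $r=r_i$ therefore yields
\begin{equation}
\label{eq:norms}
\norm{M\lambda_i}_{L^{p_i}(w_i)}\lesssim\norm{f_i}_{L^{t_i}(w_i)}^{r_i},
\qquad
\norm{M\lambda_i}_{L^{p_i,1}(w_i)}\lesssim\norm{f_i}_{L^{t_i,r_i}(w_i)}^{r_i}.
\end{equation}

\subsection{Sparse forms and operators}
\begin{proof}[Proof of Theorem~\ref{thm:form}]
By \eqref{eq:factor} the form $\cB^{\vec r}_{\vec\rho}(\cS,\fw)$ equals the left-hand side of \eqref{eq:sequences}.
Apply Theorem~\ref{thm:sequences} and then \eqref{eq:norms}.
\end{proof}

In the remaining proofs $q_m=\alpha=\sum_{i<m}1/p_i$ and
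\[
b_Q:=\prod_{i<m}\Big(\meas{Q}^{\rho_i-1}\int_Qf_iw_i\Big)^{r_i}.
\]
From \eqref{eq:factor} and $w_m(Q)^\alpha=(w_m)_Q^{q_m}\prod_{i<m}\meas{Q}^{1/p_i}$ we get
\begin{equation}
\label{eq:one-cube}
b_Q\,w_m(Q)^\alpha\leq[\vec w]^{\vec q}\prod_{i<m}\lambda_{i,Q}\,w_i(Q)^{1/p_i}.
\end{equation}
Together with Lemma~\ref{lem:embedding} for $j=m$ and \eqref{eq:norms}, this shows that every $\Lambda$-Carleson family $\cS\subseteq\cD'$ satisfies
\begin{equation}
\label{eq:diagonal}
\Big(\sum_{Q\in\cS}b_Q^{1/\alpha}w_m(Q)\Big)^\alpha
\lesssim[\vec w]^{\vec q}[\vec w]_{FW}^{(1/p_i)_{i\neq m}}\prod_{i<m}\norm{f_i}_{L^{t_i}(w_i)}^{r_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
For $\alpha\geq1$ we have $(\sum_{Q\in\cS}b_Q1_Q)^{1/\alpha}\leq\sum_{Q\in\cS}b_Q^{1/\alpha}1_Q$.
Integrate against $w_m$ and use \eqref{eq:diagonal}.
\end{proof}

\subsection{Weak type bound for the maximal function}
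\begin{proof}[Proof of \eqref{eq:weak}]
This is the classical covering argument.
Given $s>0$, let $\cQ$ be the family of maximal cubes in $\cD'$ with $b_Q>s$.
By \eqref{eq:one-cube} and H\"older's inequality with the exponents $\alpha p_i$,
\[
s\,w_m\Big(\bigcup_{Q\in\cQ}Q\Big)^\alpha
\leq\Big(\sum_{Q\in\cQ}b_Q^{1/\alpha}w_m(Q)\Big)^\alpha
\leq[\vec w]^{\vec q}\prod_{i<m}\Big(\sum_{Q\in\cQ}\lambda_{i,Q}^{p_i}w_i(Q)\Big)^{1/p_i}.
\]
The cubes are disjoint, so the $i$-th factor is $\norm{M\lambda_i}_{L^{p_i}(w_i)}$ with the maximum taken over $\cQ$.
It is bounded by \eqref{eq:norms}.
\end{proof}

\subsection{Strong type bound for the maximal function}
Here a Carleson family has to be constructed first.
We use the usual sparse domination of the maximal function, cf.\ \cite{DLP15,ZK19}.

\begin{proof}[Proof of \eqref{eq:strong}]
Let $r:=\sum_{i<m}r_i$ and discard from $\cD'$ the cubes with $b_Q=0$.
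If $P$ runs through disjoint subcubes of $Q$, then by H\"older's inequality
\begin{equation}
\label{eq:superadditive}
\sum_P\meas{P}\,b_P^{1/r}
=\sum_P\prod_{i<m}\Big(\meas{P}^{\rho_i}\int_Pf_iw_i\Big)^{r_i/r}
\leq\meas{Q}\,b_Q^{1/r}.
\end{equation}
Build $\cS$ by starting with the maximal cubes of $\cD'$ and adding, for each selected $Q$, the maximal $P\subset Q$ in $\cD'$ with $b_P>2^rb_Q$.
By \eqref{eq:superadditive} these $P$ have total measure at most $\meas{Q}/2$, so $\cS$ is $2$-Carleson.
If $P\in\cD'$ and $Q$ is the smallest member of $\cS$ containing it, then $b_P\leq2^rb_Q$.
Consequently
\[
\Big(\max_{P\in\cD'}b_P1_P\Big)^{1/\alpha}\leq2^{r/\alpha}\sum_{Q\in\cS}b_Q^{1/\alpha}1_Q.
\]
Integrate against $w_m$ and use \eqref{eq:diagonal}.
\end{proof}

\end{document}
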